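\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uapp}{u_{\rm app}^N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[The full vortex method]{The full vortex method for 2D ideal flows\\ with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the full vortex method, the vorticity of a planar ideal flow is replaced by moving point vortices, and the surface of an obstacle by fixed ones. Ars\'enio, Dormy and Lacave justified the second replacement and left open the convergence of the combined scheme. We prove this convergence, on arbitrary time intervals, for flows whose vorticity is merely bounded. The kernel need not be regularized, the vortices need not start on a grid, and \emph{every} vortex follows its fluid particle, with a polynomial error. This appears to be new even in the whole plane. For smooth vortex patches the error is $h^{1-o(1)}$, where $h$ is the size of the cells.

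The vortices are required to start at some distance, which may tend to zero, from the wall and from the vortices of the other sign. An explicit truncation achieves this for any bounded vorticity of bounded support. The main tool is an a priori bound on the displacement of a single vortex which involves neither the energy nor the distances between vortices.
\end{abstract}

\maketitle
\tableofcontents

A vortex computation of the flow past a body follows a large number of particles, and breaks down as soon as one of them enters the body. To justify it, one must know more than the statistical behavior of the particles: each of them has to be accounted for. For smooth flows this can be done by showing that an initial grid is never destroyed. For vortex patches and rougher flows no such structure is available. The purpose of this article is to control all the trajectories without it, and to deduce that the full vortex method converges.

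\section{The Euler equations with bounded vorticity}

Let $\Omega=\R^2\setminus\mathcal C$, where $\mathcal C$ is the closure of a smooth, bounded, simply connected domain. We write $d(x)=\dist(x,\partial\Omega)$, denote by $D(x,r)$ the closed disk, and set $K(z)=\frac{z^\perp}{2\pi|z|^2}$. An ideal flow in $\Omega$ which is at rest at infinity and has circulation $\gamma$ around the obstacle is described by
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad
u(t,x)=\int_\Omega\big(K_\Omega(x,y)+H(x)\big)\omega(t,y)\,dy+\gamma H(x).
\end{equation}
The kernels are expressed through a conformal map $\Psi$ from $\Omega$ onto $\{|x|>1\}$ fixing infinity, which is bi-Lipschitz and smooth up to the boundary (see \cite{ILL}). With $q^*=q/|q|^2$,
\[
K_\Omega(x,y)=\frac1{2\pi}\nabla_x^\perp\log\frac{|\Psi(x)-\Psi(y)|}{|\Psi(x)-\Psi(y)^*|},\qquad H=\frac1{2\pi}\nabla^\perp\log|\Psi|.
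\]
Since $K_\Omega(x,\cdot)$ vanishes on $\partial\Omega$, we extend it by zero to $\mathcal C$. The inequality $|p-q^*||q|\geq|p-q|$, valid for $|p|,|q|\geq1$, shows that for $x\in\Omega$ and $y\in\R^2$ in any fixed bounded set
\begin{equation}\label{kernel}
|K_\Omega(x,y)|\leq\frac C{|x-y|},\qquad|\nabla_yK_\Omega(x,y)|\leq\frac C{|x-y|^2},\qquad|H(x)|\leq C.
\end{equation}
The effect of the obstacle is carried by
\[
R(x,y)=K_\Omega(x,y)+H(x)-K(x-y),
\]
which is smooth on $\Omega\times\Omega$ and harmonic in $y$. All our results include the case $\Omega=\R^2$, with $K_\Omega(x,y)=K(x-y)$, $H=0$, $d=\infty$ and no boundary vortices.

We fix a time $T>0$ and a bound $\Lambda\geq1$. The data $(\omega_0,\gamma)$ are called \emph{admissible} if
\[
\|\omega_0\|_{L^\infty(\Omega)}\leq\Lambda,\qquad\supp\omega_0\subset D(0,\Lambda),\qquad|\gamma|\leq\Lambda.
\]
Vorticities are extended by zero outside $\Omega$. Unless we say otherwise, the constants $C,c>0$ depend only on $\Omega$, $T$, $\Lambda$ and the family of boundary meshes introduced below.

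We use the following classical facts \cite{Yud,MP,ILL}; see also \cite[Section 7.1]{ADL}. For admissible data, \eqref{euler} has a unique solution with bounded vorticity. The velocity is continuous and satisfies
\begin{equation}\label{loglip}
|u|\leq C,\qquad|u(t,x)-u(t,y)|\leq C|x-y|\log\frac1{|x-y|}\quad\text{for }|x-y|\leq\frac1e.
\end{equation}
We extend $u$ to $\R^2$ so that these properties persist. Its flow $X_t$ consists of area-preserving homeomorphisms of $\overline\Omega$ which preserve $\partial\Omega$, and $\omega(t)=\omega_0\circ X_t^{-1}$. We choose $R_0$ so that $X_t(\Omega\cap D(0,\Lambda))\subset D(0,R_0-1)$ for $t\leq T$.

By \eqref{loglip} and Osgood's lemma, there is $\beta\in(0,1)$ with the following two properties, for $t\leq T$. First,
\begin{equation}\label{gap}
|X_t(x)-X_t(y)|\geq c\min(1,|x-y|)^{1/\beta},\qquad d(X_t(x))\geq c\min(1,d(x))^{1/\beta}.
\end{equation}
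Second, for any continuous curve $Y$, any $x\in\Omega$ and any $w\in(0,1]$,
\begin{equation}\label{osgood}
\sup_{s\leq t}\Big|Y(s)-x-\int_0^su(s',Y(s'))\,ds'\Big|\leq w\quad\Longrightarrow\quad|Y(t)-X_t(x)|\leq Cw^\beta.
\end{equation}

\section{The full vortex method}

In the whole plane, convergence results for vortex methods are of two kinds. Those of the first kind follow the trajectories. For smooth flows, this was done by Hald \cite{Hald} and by Beale and Majda \cite{BM} for overlapping blobs, and by Goodman, Hou and Lowengrub \cite{GHL} for point vortices issued from a grid. Zhang treated point vortices in the half-plane \cite{Z96} and blobs coupled with boundary elements \cite{Z97}. For point vortices, the argument keeps the error below the grid size, so that the vortices stay apart. Hauray \cite{Hauray} reached bounded vorticities by propagating the infinite Wasserstein distance together with the minimal distance between particles; see also \cite{HS}. His method requires a kernel of size $|z|^{-s}$ with $s<1$, and so just misses the Biot--Savart law.

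The results of the second kind describe the cloud of vortices as a whole. For vortices of one sign, Schochet \cite{Schochet} and Liu and Xin \cite{LX95,LX01} obtained convergence of subsequences to weak solutions. Serfaty \cite{Serfaty} proved a quantitative limit for Lipschitz velocities by means of a modulated energy, and Rosenzweig \cite{Rosenzweig} extended it to bounded vorticities. For regular limits, Bresch, Duerinckx and Jabin \cite{BDJ} and Nguyen and Serfaty \cite{NS} have recently found methods which do not use the energy. These theorems concern empirical measures or marginals. They do not prevent some of the vortices from straying far from the flow.

Ars\'enio, Dormy and Lacave \cite{ADL} showed how to replace an obstacle by point vortices on its boundary, while keeping a continuous $C^1$ vorticity in the fluid. At the end of their Section 2.2 they raise two questions: the extension to bounded vorticities, and the convergence of the \emph{full} method, in which the fluid is discretized as well. A result of the second kind cannot answer the latter. The boundary approximation is accurate only away from the wall, and a single stray vortex is enough to make the scheme meaningless. We shall prove results of the first kind under hypotheses of the second kind.

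\subsection{The scheme}

Following \cite{ADL}, let $x_1^N,\dots,x_N^N$ be points of $\partial\Omega$ equally spaced in arc length, and let $\tilde x_1^N,\dots,\tilde x_N^N$ be the midpoints of the arcs between them. All these points may be displaced by $O(N^{-\kappa-1})$, where $\kappa\geq2$ is a fixed integer. Given a finite measure $\mu$ with compact support in $\Omega$, put
\[
\uapp[\mu](x)=\frac1N\sum_{i=1}^N\gamma_i^NK(x-x_i^N),
\]
where, $n$ being the normal to $\partial\Omega$, the strengths solve the linear system
\begin{equation}\label{colloc}
\big(K*\mu+\uapp[\mu]\big)\cdot n=0\ \text{ at }\tilde x_1^N,\dots,\tilde x_{N-1}^N,\qquad\frac1N\sum_{i=1}^N\gamma_i^N=\gamma.
\end{equation}
By \cite[Theorem 2.1]{ADL}, this system is invertible for all large $N$, and
\begin{equation}\label{static}
\Big|\uapp[\mu](x)-\int R(x,y)\,d\mu(y)-\gamma H(x)\Big|\leq\frac{C\,(|\mu|(\Omega)+|\gamma|)}{N^\kappa\,g^{2\kappa+3}}
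\end{equation}
whenever $x\in\Omega$ and $\supp\mu$ are at distance at least $g\in(0,1]$ from $\partial\Omega$. The estimate is stated there for integrable densities. It applies to sums of Dirac masses, since replacing these by small radial bumps changes neither \eqref{colloc} nor the integral in \eqref{static}.

The free vortices have strengths $\alpha_1,\dots,\alpha_M\neq0$ and distinct initial positions $y_1^0,\dots,y_M^0$. They interact through a kernel $K_\delta$, with $\delta\geq0$. The point vortex method corresponds to $K_0=K$. For $\delta>0$ we allow any odd Lipschitz function with
\begin{equation}\label{blob}
|K_\delta(z)|\leq\frac\Lambda{|z|},\qquad|K_\delta(z)-K(z)|\leq\frac{\Lambda\delta^2}{|z|^3},
\end{equation}
for instance a Gaussian blob or $\frac{z^\perp}{2\pi(|z|^2+\delta^2)}$. Setting
\[
\mu_t=\sum_{k=1}^M\alpha_k\delta_{y_k(t)},\qquad v(t,x)=\sum_{p:\,y_p(t)\neq x}\alpha_pK_\delta(x-y_p(t))+\uapp[\mu_t](x),
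\]
the \emph{full vortex method} is the system
\begin{equation}\label{full}
\dot y_k=v(t,y_k),\qquad y_k(0)=y_k^0,\qquad k=1,\dots,M.
\end{equation}
Its solutions are understood to stay in $\Omega$ and to be free of collisions.

\subsection{Convergence of all trajectories}

We measure the quality of the initial sampling as follows.

\begin{definition}
The \emph{discrepancy} above the scale $\rho>0$ of a finite signed measure $\nu$ on $\R^2$ is
\[
[\nu]_\rho=\sup\frac1{r^2}\Big|\int\varphi\,d\nu\Big|,
\]
where the supremum runs over all $r\geq\rho$ and all $1$-Lipschitz functions $\varphi$ vanishing outside some disk of radius $r$.
\end{definition}

This quantity is nonincreasing in $\rho$. Moving the mass of a bounded density by at most $h$ creates a discrepancy $O(h)$ above the scale $h$. Below, $\mu^\pm$ and $\omega^\pm$ denote positive and negative parts.

\begin{theorem}\label{main}
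There is $\theta\in(0,1)$ such that, for every $m\geq1$, the following holds when $\eps>0$ is small enough, depending on $m$. Let $(\omega_0,\gamma)$ be admissible, let $y_k^0\in\Omega\cap D(0,\Lambda)$, and assume that
\begin{itemize}
\item[(H1)] $[\mu_0^\pm-\omega_0^\pm]_\eps\leq\eps$, and $|\alpha_k|\geq\eps^m$ for all $k$;
\item[(H2)] $d(y_k^0)\geq\eps^\theta$ for all $k$, and $|y_j^0-y_k^0|\geq\eps^\theta$ whenever $\alpha_j\alpha_k<0$;
\item[(H3)] $0\leq\delta\leq\eps$ and $N\geq1/\eps$.
\end{itemize}
Then \eqref{full} has a unique solution on $[0,T]$, and for all $t\leq T$
\[
\max_{1\leq k\leq M}\big|y_k(t)-X_t(y_k^0)\big|\leq\eps^\theta,\qquad\|v(t)-u(t)\|_{L^1(\Omega_\eps)}\leq\eps^\theta,
\]
where $\Omega_\eps=\{x\in\Omega:|x|\leq\Lambda,\ d(x)\geq\eps^\theta\}$.
\end{theorem}

Nothing is assumed about the distances between vortices of the same sign. In particular, the theorem covers the usual initialization. Let us call \emph{$h$-sampling} of $\omega_0$ the following procedure: cut the plane into squares $Q$ of side $h$ and, whenever $|\int_Q\omega_0|\geq h^4$, place a vortex of strength $\int_Q\omega_0$ at any point of $Q\cap\supp\omega_0$. Suppose that $\omega_0^+$ and $\omega_0^-$ have disjoint compact supports in $\Omega$. By Lemma \ref{sampling}, for any $s\in(0,1)$ and small $h$, the $h$-sampling satisfies (H1) and (H2) with $\eps=h^s$ and $m=4/s$. Thus the method converges as soon as $\delta$ and $1/N$ are bounded by some positive power of $h$.

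The proof occupies Sections \ref{sec:cuts} to \ref{sec:main}. In Section \ref{sec:cuts} we bound the displacement of one vortex in terms of the mass around it. In Section \ref{sec:disc} we propagate the discrepancy, and hence a bound on that mass, for as long as the vortices avoid the wall and the other sign. Section \ref{sec:main} combines the two estimates. No energy estimate is involved, so the collocation \eqref{colloc} need not respect the Hamiltonian structure.

\begin{remark}
Random data are also covered. Let $\omega_0$ be a bounded probability density with compact support in $\Omega$, draw the $y_k^0$ independently from it, and take $\alpha_k=1/M$. Put $h=M^{-1/7}$. By Hoeffding's inequality, outside an event of probability $Ch^{-2}e^{-c/h}$, we have $|(\mu_0-\omega_0)(Q)|\leq h^3$ for every square of a grid of side $h$. This gives (H1) with $\eps=Ch$ and $m=8$. Hence propagation of chaos holds pathwise, for all the particles at once.
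\end{remark}

\begin{remark}
The separation of signs cannot be dropped from (H2). In the plane, let $\omega_0=\pm1$ on two unit squares with a common side. Put the vortices at the centers of cells of side $h$, except in two cells facing each other across that side, where we place them at a distance $s$ from one another. Then (H1) holds with $\eps=Ch$, whatever $s$ is. For $\delta=0$, the pair travels along the common side with speed close to $h^2/(2\pi s)$. As $s\to0$, it covers a distance of order one before anything else has moved.
\end{remark}

\subsection{The order of accuracy for vortex patches}

The exponent $\theta$ that we obtain decays with $T$, as does the H\"older exponent $\beta$ of the flow. This loss disappears for vortex patches with a Lipschitz velocity. That is the regularity of patches with smooth boundary; see \cite{Chemin}, and \cite{Depauw} for the presence of a wall.

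\begin{theorem}\label{patch}
Let $(\omega_0,\gamma)$ be admissible. Assume that $\omega_0^+$ and $\omega_0^-$ have disjoint compact supports in $\Omega$, and that $\nabla u\in L^\infty([0,T]\times\Omega)$. Fix $c_0>0$, and let $\supp\omega_0$ be partitioned into measurable sets $Q_k$ of diameter at most $h$, with
\[
\alpha_k=\int_{Q_k}\omega_0,\qquad|\alpha_k|\geq c_0h^2,\qquad y_k^0\in Q_k.
\]
If $0\leq\delta\leq h$, $N^{-\kappa}\leq h$ and $h$ is small enough, then \eqref{full} has a unique solution on $[0,T]$, and
\[
\sup_{t\leq T}\ \max_k\big|y_k(t)-X_t(y_k^0)\big|\leq h\exp\Big(C\sqrt{\log(1/h)}\Big).
\]
Here $C$ and the smallness of $h$ also depend on the solution and on $c_0$.
\end{theorem}

The method is therefore almost of first order, on every time interval. The error that we allow exceeds the distance between neighbors, so the vortices may mix freely at small scales. The proof is given in Section \ref{sec:patch}.

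\subsection{Arbitrary bounded vorticity}

Now let the vorticity change sign in any manner and reach the wall. It suffices to smooth it slightly, and to discard it where it is weak or too near the obstacle. Let $\eta_\sigma$ be a standard mollifier supported in $D(0,\sigma)$, and define
\begin{equation}\label{trunc}
\omega_0^\sigma=\omega_0*\eta_\sigma\ \text{ on }\{x\in\Omega:d(x)\geq\sigma,\ |\omega_0*\eta_\sigma|\geq\sigma\},\qquad\omega_0^\sigma=0\ \text{ elsewhere}.
\end{equation}

\begin{theorem}\label{general}
There are $q,\theta'>0$ such that the following holds for $\sigma$ small enough. Let $(\omega_0,\gamma)$ be any admissible data, let $h\leq\sigma^q$, $0\leq\delta\leq h$ and $N\geq1/h$, and start \eqref{full} from an $h$-sampling of $\omega_0^\sigma$. Then the solution exists on $[0,T]$, and for all $t\leq T$
\[
\max_k\big|y_k(t)-X_t(y_k^0)\big|\leq\sigma^{\theta'},\qquad\|v(t)-u(t)\|_{L^1(\Omega\cap\{|x|\leq\Lambda,\ d(x)\geq\sigma\})}\leq\sigma^{\theta'},
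\]
where $u$ and $X_t$ are the velocity and the flow generated by $(\omega_0,\gamma)$.
\end{theorem}

Taking $\sigma=h^{1/q}$, we see that every Yudovich solution with bounded support is approximated at a polynomial rate by a deterministic system of unregularized point vortices. The proof is in Section \ref{sec:general}.

\begin{remark}
The truncation concerns only the initial data; the dynamics \eqref{full} is never modified. We do not know whether it is needed for samplings on a regular grid. Time discretization and obstacles with corners are not considered here.
\end{remark}

\subsection{A displacement estimate}

The mechanism behind these theorems is best seen on an isolated system.

\begin{theorem}\label{holder}
Consider point vortices in the plane with positive strengths $\alpha_k$ and total circulation $\Gamma$. For any initial positions, any $k$ and any times $s,t$,
\[
|y_k(t)-y_k(s)|^2\leq\frac8\pi\,\Gamma\,|t-s|\Big(1+\log\Big(1+\frac\Gamma{\alpha_k}\Big)\Big).
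\]
\end{theorem}

Donati and Godard-Cadillac \cite{DG} proved that the trajectories are $\frac12$-H\"older continuous whenever no subfamily of vortices has zero total strength. Their constant depends on the number of vortices, through a covering lemma which loses a factor exponential in $M$. For $M$ equal vortices, the constant above is of order $\sqrt{\Gamma\log M}$. This is small enough to be of use as $M\to\infty$.

\section{Cuts and clusters}\label{sec:cuts}

A vortex may move very fast, but the center of mass of a cluster is not affected by the interactions inside it. This observation is classical \cite{MP,DG}. The difficulty is that clusters keep forming and breaking up, so that a vortex could travel by passing from one to the next. We select the clusters by a minimization. It attaches to each vortex a corrected coordinate which does not jump when the clusters change. The construction is a form of isotonic regression, the projection onto monotone sequences which also describes one-dimensional sticky particles \cite{BG,NatS}.

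\subsection{Cuts}

Fix masses $a_1,\dots,a_M>0$ and a parameter $A>0$, and write $a(S)=\sum_{j\in S}a_j$. Given $z\in\R^M$ and $\xi\in\R$, a \emph{cut at level $\xi$} is a subset $S\subset\{1,\dots,M\}$, possibly empty, which minimizes
\[
\Phi_\xi(S)=\sum_{j\in S}a_j(z_j-\xi)-\frac{a(S)^2}{2A}.
\]
Its \emph{position} is the number $\zeta=\xi+a(S)/A$. The first lemma says that there is little mass near the position of a cut.

\begin{lemma}\label{cut}
Let $S$ be a cut with position $\zeta$. Then $z_j<\zeta$ for $j\in S$ and $z_j>\zeta$ for $j\notin S$. Moreover, for all $w>0$,
\begin{equation}\label{sparse}
a(\{j:\zeta-w\leq z_j<\zeta\})\leq2Aw,\qquad a(\{j:\zeta<z_j\leq\zeta+w\})\leq2Aw.
\end{equation}
\end{lemma}

\begin{proof}
For $I\subset S$ and $J\cap S=\emptyset$, minimality gives
\begin{align*}
0\leq\Phi_\xi(S\setminus I)-\Phi_\xi(S)&=\sum_{j\in I}a_j(\zeta-z_j)-\frac{a(I)^2}{2A},\\
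0\leq\Phi_\xi(S\cup J)-\Phi_\xi(S)&=\sum_{j\in J}a_j(z_j-\zeta)-\frac{a(J)^2}{2A}.
\end{align*}
Take first singletons, and then the two sets in \eqref{sparse}.
\end{proof}

\begin{proposition}\label{cluster}
For each $k$ and $z$ there is exactly one level $\xi_k=\xi_k(z)$ at which there exist both a cut $S_-\not\ni k$ and a cut $S_+\ni k$. Choose two such cuts, with positions $\zeta_\pm$, and let $B=S_+\setminus S_-$.
\begin{itemize}
\item[(i)] We have $\xi_k<z_k<\zeta_+=\xi_k+a(S_+)/A$, and $B=\{j:\zeta_-<z_j<\zeta_+\}$.
\item[(ii)] For every set $P$ of indices disjoint from $B$,
\[
\frac1{a(B)}\sum_{j\in B}\sum_{p\in P}\frac{a_ja_p}{|z_j-z_p|}\leq4A\Big(1+\log\Big(1+\frac{a(P)}{a_k}\Big)\Big).
\]
\item[(iii)] If $t\mapsto z(t)$ is $C^1$, then $t\mapsto\xi_k(z(t))$ is locally Lipschitz and, for almost every $t$,
\[
\frac d{dt}\xi_k=\frac1{a(B)}\sum_{j\in B}a_j\dot z_j.
\]
\end{itemize}
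\end{proposition}

\begin{proof}
Let $S$ and $S'$ be cuts at levels $\xi<\xi'$. Adding the inequalities $\Phi_\xi(S)\leq\Phi_\xi(S')$ and $\Phi_{\xi'}(S')\leq\Phi_{\xi'}(S)$ gives $a(S)\leq a(S')$. The positions are then ordered in the same way as the levels, and $S\subset S'$ by Lemma \ref{cut}. This proves that $\xi_k$ is unique.

The levels at which some cut contains $k$ form a closed set, and so do the levels at which some cut omits $k$. These two sets cover $\R$. By Lemma \ref{cut}, the first contains all large $\xi$ and the second all very negative $\xi$. Hence they intersect, and $\xi_k$ exists. The same lemma gives $\xi_k\leq\zeta_-<z_k<\zeta_+$ and the description of $B$. This proves (i).

For (ii), consider first the indices $p\in P$ with $z_p>\zeta_+$. Write $w_i=|z_i-\zeta_+|$, so that $|z_j-z_p|=w_j+w_p$. Order $B$ by increasing $w_j$, and let $q_j$ be the total mass of the elements of $B$ up to and including $j$. Define $q_p$ in the same way for the indices $p$ under consideration. By \eqref{sparse}, $q_j\leq2Aw_j$ and $q_p\leq2Aw_p$. Therefore
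\begin{align*}
\sum_{j,p}\frac{a_ja_p}{w_j+w_p}&\leq2A\sum_{j,p}\frac{a_ja_p}{q_j+q_p}\leq2A\int_0^{a(B)}\!\!\int_0^{a(P)}\frac{dq'\,dq}{q+q'}\\
&\leq2A\,a(B)\Big(1+\log\Big(1+\frac{a(P)}{a(B)}\Big)\Big).
\end{align*}
The indices with $z_p<\zeta_-$ obey the same bound, and $a(B)\geq a_k$.

For (iii), observe that $\xi_k$ has a closed graph, and is locally bounded by (i). It is thus continuous on $\R^M$. The equality $\Phi_{\xi_k}(S_-)=\Phi_{\xi_k}(S_+)$ reads
\begin{equation}\label{affine}
\xi_k=\frac1{a(B)}\sum_{j\in B}a_jz_j-\frac{a(S_-)+a(S_+)}{2A}.
\end{equation}
So $\xi_k$ is a continuous selection from finitely many affine functions of $z$, and is Lipschitz. Two Lipschitz functions of $t$ have the same derivative almost everywhere on the set where they agree. Applying this to \eqref{affine}, for each of the finitely many pairs $(S_-,S_+)$, concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{holder}}

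Take $a_j=\alpha_j$ and $z_j=y_j\cdot\mathbf e$, where $\mathbf e$ is a unit vector. Let $L=1+\log(1+\Gamma/\alpha_k)$. Since $K$ is odd, the interactions inside $B$ cancel, and Proposition \ref{cluster} yields
\[
\Big|\frac d{dt}\xi_k\Big|=\frac1{a(B)}\Big|\sum_{j\in B}\sum_{p\notin B}a_ja_pK(y_j-y_p)\cdot\mathbf e\Big|\leq\frac{2AL}\pi
\]
almost everywhere. As $\xi_k<z_k<\xi_k+\Gamma/A$, we find that
\[
|z_k(t)-z_k(s)|\leq\frac\Gamma A+\frac{2AL}\pi|t-s|.
\]
It remains to minimize in $A$ and to maximize in $\mathbf e$.\qed

\subsection{The distance to a moving point}\label{sec:radial}

We need a local version of this argument, in which only the nearby mass appears. Let $y_1,\dots,y_M$ and $Z$ be $C^1$ curves in the plane, and take as coordinates
\[
z_j=|y_j-Z|^2.
\]
By the \emph{mass} of a disk we mean the sum of the $a_j$ over the points $y_j$ in it. Suppose that, at some time, $D(Z,r)$ has mass at most $C_0r^2$ for all $r\geq\rho$, and that $A\geq2C_0$. Since $S_+=\{j:|y_j-Z|^2<\zeta_+\}$, we have $a(S_+)\leq C_0(\zeta_++\rho^2)$. Proposition \ref{cluster}(i) then gives
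\begin{equation}\label{radius}
|y_k-Z|^2<\zeta_+\leq2\xi_k+\frac{2C_0}A\rho^2.
\end{equation}

\begin{lemma}\label{speed}
For almost every $t$, the following holds for all $r,F,C_1>0$. Assume that $\zeta_+\leq r^2$, that $D(Z,2r)$ has mass at most $C_1r^2$, and that
\[
\Big|\dot y_j-\dot Z-\sum_pa_pb_{jp}\Big|\leq F\qquad\text{whenever }y_j\in D(Z,r),
\]
where the vectors $b_{jp}=-b_{pj}$ satisfy $|b_{jp}|\,|y_j-y_p|\leq C_1$ and vanish for $|y_j-y_p|>r$. Then
\[
\frac d{dt}\xi_k\leq2rF+Cr^2\log\Big(e+\frac{r^2}{a_k}\Big),
\]
where $C$ depends only on $C_1$ and $A$.
\end{lemma}

\begin{proof}
The points with $j\in B$ lie in $D(Z,r)$. By Proposition \ref{cluster}(iii),
\[
\frac d{dt}\xi_k\leq2rF+\frac2{a(B)}\sum_{j\in B}\sum_pa_ja_p\,(y_j-Z)\cdot b_{jp}.
\]
By antisymmetry, the terms with $p\in B$ contribute
\[
\frac1{a(B)}\sum_{j,p\in B}a_ja_p(y_j-y_p)\cdot b_{jp}\leq C_1a(B)\leq C_1^2r^2.
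\]
The remaining nonzero terms have $p\in P=\{p\notin B:y_p\in D(Z,2r)\}$. For these we have $|z_j-z_p|\leq3r|y_j-y_p|$, and so
\[
|(y_j-Z)\cdot b_{jp}|\leq\frac{3C_1r^2}{|z_j-z_p|}.
\]
We conclude by Proposition \ref{cluster}(ii), with $a(P)\leq C_1r^2$.
\end{proof}

\section{Propagation of the discrepancy}\label{sec:disc}

From now on $a_j=|\alpha_j|$, and
\[
\Delta_\rho(t)=\max_\pm\,[\mu_t^\pm-\omega^\pm(t)]_\rho,
\]
which is a continuous function of $t$. We show that $\Delta_\rho\leq\rho$ persists if the scale $\rho$ is allowed to grow. Close interactions are handled by the symmetrization of Delort \cite{Delort} and Schochet \cite{Schochet}. The idea of giving up the finest scales as time passes is also used, with another metric and for regular limits, by Nguyen and Serfaty \cite{NS}.

Testing against $(2r-|\cdot-x|)_+$ shows that
\begin{equation}\label{mass}
\Delta_\rho(t)\leq\rho\quad\Longrightarrow\quad|\mu_t|(D(x,r))\leq C_0r^2\quad\text{for all }x\in\R^2,\ r\geq\rho,
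\end{equation}
where $C_0$ depends only on $\Lambda$.

Let $g\in(0,1]$, and call a point $x\in\Omega$ \emph{interior} if $|x|\leq R_0$ and $d(x)\geq g/2$. Throughout this section, \eqref{full} has a solution on $[0,t_*]\subset[0,T]$, and at all times in this interval:
\begin{itemize}
\item[(A1)] the vortices are interior, and those of opposite signs are at distance at least $g/2$ from each other;
\item[(A2)] $\delta\leq\eps$, and the left-hand side of \eqref{static}, with $\mu=\mu_t$, is at most $\eps$ at interior points.
\end{itemize}
The constants do not depend on $g$, $\eps$ or $t_*$. We consider scales with $\eps\leq\rho\leq g/4$, and write $\ell=\log(1/\rho)\geq1$.

\subsection{The far field}

Fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ on $D(0,\frac12)$ and supported in $D(0,1)$. Let $\chi_\rho=\chi(\cdot/\rho)$.

\begin{lemma}\label{far}
If $\Delta_\rho(t)\leq\rho$, then at every interior point $x$
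\[
\Big|v(t,x)-u(t,x)-\sum_{p:\,y_p\neq x}\alpha_p(\chi_\rho K_\delta)(x-y_p)\Big|\leq C\rho\ell.
\]
\end{lemma}

\begin{proof}
Let $f(y)=K_\Omega(x,y)+H(x)-(\chi_\rho K)(x-y)$. For $y\in\Omega$, this equals $R(x,y)+((1-\chi_\rho)K)(x-y)$. Up to the error in (A2), the vector to be estimated is
\[
\int f\,d(\mu_t-\omega(t))-(\chi_\rho K)*\omega(t)(x)+\sum_p\alpha_p\big((1-\chi_\rho)(K_\delta-K)\big)(x-y_p).
\]
The second term is $O(\rho)$ because $\omega$ is bounded. The third is $O(\delta^2/\rho)=O(\rho)$, by \eqref{blob} and \eqref{mass} applied on dyadic annuli.

To treat the first term, we claim that for $y$ in any fixed bounded set
\begin{equation}\label{fbound}
|f(y)|\leq\frac C{|x-y|+\rho},\qquad|\nabla f(y)|\leq\frac C{(|x-y|+\rho)^2}.
\end{equation}
When $|x-y|\geq\rho/2$ this follows from \eqref{kernel}. Since $d(x)\geq2\rho$, the function $R(x,\cdot)$ is harmonic inside $D(x,2\rho)$, and it is $O(1/\rho)$ on the boundary of this disk. The maximum principle and the interior gradient estimate give \eqref{fbound} on $D(x,\rho)$.

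On $D(0,R_0)$ we can now write $f$ as the sum of $O(\ell)$ functions
\[
f_0=\chi_\rho(x-\cdot)f,\qquad f_i=(\chi_{2^i\rho}-\chi_{2^{i-1}\rho})(x-\cdot)f\quad(i\geq1).
\]
Each $f_i$ vanishes outside $D(x,2^i\rho)$ and has Lipschitz constant at most $C(2^i\rho)^{-2}$. Its integral against $\mu_t-\omega(t)$ is therefore $O(\rho)$.
\end{proof}

Let us set
\begin{equation}\label{bjp}
b_{jp}=\sign(\alpha_p)\,(\chi_\rho K_\delta)(y_j-y_p),\qquad b_{jj}=0.
\end{equation}
By (A1), $b_{jp}$ vanishes for vortices of opposite signs, and so $b_{jp}=-b_{pj}$. This is the only use of the separation of signs in our estimates. When $\Delta_\rho(t)\leq\rho$, Lemma \ref{far} states that
\begin{equation}\label{split}
\Big|\dot y_j-u(t,y_j)-\sum_pa_pb_{jp}\Big|\leq C\rho\ell,\qquad j=1,\dots,M.
\end{equation}

\subsection{One step in time}

\begin{lemma}\label{step}
There are $\lambda>1$ and $c_1>0$ such that, if $\Delta_\rho(s)\leq\rho/\lambda$, then $\Delta_\rho(t)\leq\rho$ for $s\leq t\leq\min(t_*,s+c_1/\ell)$.
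\end{lemma}

\begin{proof}
By continuity, it is enough to assume that $\Delta_\rho\leq\rho$ on $[s,t]$ and to prove that $\Delta_\rho(t)\leq\rho/2$. We treat $\nu=\mu^+-\omega^+$, the other sign being identical. The constants $C$ below do not depend on $\lambda$ or $c_1$.

Let $\varphi$ be $1$-Lipschitz and vanish outside a disk of radius $r\geq\rho$. Put $\tilde\varphi=\varphi*\eta_{\rho/\lambda}$. Then $|\varphi-\tilde\varphi|\leq\rho/\lambda$ and $|\nabla^2\tilde\varphi|\leq C\lambda/\rho$. By \eqref{mass},
\begin{equation}\label{s1}
\Big|\int(\varphi-\tilde\varphi)\,d\nu_t\Big|\leq\frac{C\rho r^2}\lambda.
\end{equation}
By \eqref{loglip}, the field $\bar u=u*\eta_\rho$ satisfies
\[
|u-\bar u|\leq C\rho\ell,\qquad|\nabla\bar u|\leq C\ell,\qquad|\nabla^2\bar u|\leq C\ell/\rho.
\]
If $c_1$ is small, its flow maps between any two times of $[s,t]$ are $2$-Lipschitz, with second derivatives bounded by $C/\rho$. Let $\psi$ solve $\partial_t\psi+\bar u\cdot\nabla\psi=0$ on $[s,t]$, with final value $\tilde\varphi$. At each time, $\psi$ is $2$-Lipschitz, vanishes outside a disk of radius $4r$, and satisfies $|\nabla^2\psi|\leq C\lambda/\rho$. In particular,
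\begin{equation}\label{s2}
\Big|\int\psi(s)\,d\nu_s\Big|\leq\frac{32\rho r^2}\lambda.
\end{equation}

The time derivative of $\int\psi\,\omega^+$ is $\int\nabla\psi\cdot(u-\bar u)\,\omega^+=O(\rho\ell r^2)$. By \eqref{split}, \eqref{mass} and the antisymmetry of $b_{jp}$, the time derivative of $\int\psi\,d\mu^+$ is
\[
\frac12\sum_{\alpha_j,\alpha_p>0}a_ja_p\,b_{jp}\cdot\big(\nabla\psi(y_j)-\nabla\psi(y_p)\big)+O(\rho\ell r^2).
\]
Each term of this sum is at most $Ca_ja_p\lambda/\rho$ in absolute value. It vanishes unless $|y_j-y_p|\leq\rho$ and one of the two points lies in the support of $\psi$. By \eqref{mass}, the sum of $a_ja_p$ over such pairs is at most $Cr^2\rho^2$. Integrating in time and using \eqref{s1} and \eqref{s2}, we obtain
\[
\Big|\int\varphi\,d\nu_t\Big|\leq C\rho r^2\Big(\frac1\lambda+(t-s)(\ell+\lambda)\Big)\leq C\rho r^2\Big(\frac1\lambda+c_1(1+\lambda)\Big).
\]
We choose $\lambda$ large, and then $c_1$ small.
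\end{proof}

\begin{proposition}\label{eulerian}
Let $b=\lambda^{-T/c_1}$ and $\rho=\lambda\eps^b$. If $\Delta_\eps(0)\leq\eps$ and $\rho\leq g/4$, then $\Delta_\rho\leq\rho$ on $[0,t_*]$.
\end{proposition}

\begin{proof}
Define $\rho_n=\lambda^n\eps$, $t_0=0$ and $t_n=t_{n-1}+c_1/\log(1/\rho_n)$, as long as $\rho_n<1$. Comparing the sum with an integral, we find that
\[
t_n\geq\frac{c_1}{\log\lambda}\,\log\frac{\log(1/\eps)}{\log(1/\rho_n)}.
\]
Hence $t_n\leq T$ implies $\rho_n\leq\eps^b$, and then $\rho_{n+1}\leq\rho$. It follows that $[0,T]$ is covered by intervals $[t_{n-1},t_n]$ with $\rho_n\leq\rho$. If $\Delta_{\rho_{n-1}}(t_{n-1})\leq\rho_{n-1}$, then $\Delta_{\rho_n}(t_{n-1})\leq\rho_n/\lambda$. Lemma \ref{step} then gives $\Delta_{\rho_n}\leq\rho_n$ on $[t_{n-1},t_n]\cap[0,t_*]$. We conclude by induction, since $\Delta_\rho\leq\Delta_{\rho_n}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

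We first rule out collisions between vortices of the same sign.

\begin{lemma}\label{continuation}
Let a solution of \eqref{full} on $[0,t_*)$, with $t_*<\infty$, remain bounded. Assume that the distances from the vortices to $\partial\Omega$, and those between vortices of opposite signs, are bounded below. Then the solution extends beyond $t_*$.
\end{lemma}

\begin{proof}
The boundary strengths $\gamma_i^N$ are smooth functions of the positions, and they remain bounded. For $\delta>0$, all the vortices are thus carried by a single Lipschitz field, and there is nothing to prove.

Let $\delta=0$, let $P$ index the vortices of one sign, and consider
\[
\mathcal H=\sum_{j,p\in P,\ j\neq p}a_ja_p\log|y_j-y_p|.
\]
The interactions within $P$ conserve $\mathcal H$. Let $w$ be the field created by all the other vortices, fixed or free. Because $|K(z)-K(z')|=|z-z'|/(2\pi|z||z'|)$, we have $|w(y_j)-w(y_p)|\leq L|y_j-y_p|$ for $j,p\in P$, with $L$ independent of time. Hence $\frac d{dt}\mathcal H$ is bounded. The distances $|y_j-y_p|$ are bounded above, so they are also bounded below.
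\end{proof}

With $\beta$ and $c\leq1$ as in \eqref{gap}, and $\lambda,b$ as in Proposition \ref{eulerian}, we set
\[
\theta=\min\Big(\frac{b\beta^2}4,\frac\beta{4\kappa+6}\Big),\qquad g=c\,\eps^{\theta/\beta},\qquad\rho=\lambda\eps^b.
\]
For small $\eps$ we have $\rho\leq g/4$. By (H2) and \eqref{gap}, the fluid particles $X_t(y_k^0)$ stay at distance at least $g$ from the wall, and from the particles of the other sign.

Let $t_*\leq T$ be such that the solution of \eqref{full} exists on $[0,t_*]$ and satisfies there
\begin{equation}\label{boot}
\max_k|y_k(t)-X_t(y_k^0)|\leq g/4.
\end{equation}
We are going to improve $g/4$ to $g/8$. By continuity and Lemma \ref{continuation}, this will show that one can take $t_*=T$.

Clearly, \eqref{boot} implies (A1). The total mass $|\mu_t|(\Omega)$ is constant, and it is bounded by (H1) and \eqref{mass}. At interior points, the error in \eqref{static} is therefore at most
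\[
C\eps^\kappa g^{-2\kappa-3}\leq C\eps^{\kappa-1/2}\leq\eps,
\]
and (A2) holds. By Proposition \ref{eulerian}, the mass bound \eqref{mass} and the decomposition \eqref{split} are valid at the scale $\rho$ on all of $[0,t_*]$.

Fix an index $k$ and a time $s<t_*$. We apply Section \ref{sec:radial} with $A=2C_0$ and
\[
Z(t)=y_k(s)+\int_s^tu(t',y_k(t'))\,dt'.
\]
At time $s$ we have $\xi_k<z_k=0$. As long as $\xi_k\leq\rho^2$, \eqref{radius} gives
\begin{equation}\label{close}
|y_k-Z|^2<\zeta_+\leq3\rho^2.
\end{equation}
Take $r=2\rho$. If $y_j\in D(Z,r)$, then $|y_j-y_k|\leq4\rho$, and so
\[
|u(t,y_j)-\dot Z|=|u(t,y_j)-u(t,y_k)|\leq C\rho\log(1/\rho).
\]
In view of \eqref{split}, Lemma \ref{speed} applies with $F=C\rho\log(1/\rho)$. Since $\rho\geq\eps$ and $a_k\geq\eps^m$, it yields
\[
\frac d{dt}\xi_k\leq Cm\rho^2\log(1/\eps).
\]
Consequently, the inequality $\xi_k\leq\rho^2$, and with it \eqref{close}, persists for a time $\tau=(Cm\log(1/\eps))^{-1}$.

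We now divide $[0,t_*]$ into intervals of length at most $\tau$, and add up the estimates \eqref{close}. For small $\eps$, this gives
\[
\Big|y_k(t)-y_k^0-\int_0^tu(t',y_k(t'))\,dt'\Big|\leq2\rho\Big(1+\frac T\tau\Big)\leq\rho^{1/2},\qquad t\leq t_*.
\]
By \eqref{osgood}, $|y_k(t)-X_t(y_k^0)|\leq C\eps^{b\beta/2}$. This is at most $g/8$ for small $\eps$, because $\theta/\beta\leq b\beta/4$. Thus \eqref{boot} holds up to time $T$. Since $g\leq\eps^\theta$, the estimate on the trajectories follows.

Finally, the points of $\Omega_\eps$ are interior, and $\|\chi_\rho K_\delta\|_{L^1}\leq C\rho$. Lemma \ref{far} then gives
\[
\|v(t)-u(t)\|_{L^1(\Omega_\eps)}\leq C\rho\log(1/\rho)\leq\eps^\theta,
\]
which completes the proof.\qed

\section{Proof of Theorem \ref{patch}}\label{sec:patch}

We now let the scale $\rho$ depend on the point. As in the classical stability theory \cite{BM,GHL}, the error is measured in $L^p$, where singular integrals are bounded. Lemma \ref{speed} takes the place of the lower bound on the distances between vortices. In this section, the constants may depend on the solution and on $c_0$, but not on $h$ or $p$.

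Write $X_k=X_t(y_k^0)$, $Q_k(t)=X_t(Q_k)$ and $U=\bigcup_kQ_k(t)$. The flow is Lipschitz, so the sets $Q_k(t)$ have diameter at most $h_1=Ch\geq h$. Their areas satisfy $|Q_k|\geq c_0h^2/\Lambda$. We work on a time interval on which the solution exists and
\begin{equation}\label{boot2}
\max_k|y_k-X_k|\leq h^{1/2}.
\end{equation}
By Lemma \ref{continuation}, it suffices to prove the announced estimate on such an interval, since for small $h$ it improves \eqref{boot2}. Note that the vortices stay at a fixed distance from the wall and from the vortices of the other sign.

Define $E(x)=y_k-x$ for $x\in Q_k(t)$, and $E=0$ outside $U$. For small $h$ each cell carries a single sign. Then $\mu_t$ and $|\mu_t|$ are the images of $\omega(t)$ and $|\omega(t)|$ under the map $x\mapsto x+E(x)$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and put
\[
\rho(x)=h_1+\big(\mathcal M|E|^3(x)\big)^{1/3},\qquad
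W(x)=\|E\|_{L^1}+\sup_{r>0}\Big|\int_{|x-x'|>r}\nabla K(x-x')E(x')\,\omega(t,x')\,dx'\Big|.
\]
The maximal inequality and Cotlar's bound for maximal singular integrals \cite[Chapters 2 and 5]{Grafakos} give
\begin{equation}\label{CZ}
\|\rho\|_{L^p(U)}\leq Ch+C\|E\|_{L^p}\ \ (6\leq p\leq\infty),\qquad\|W\|_{L^p(U)}\leq Cp\|E\|_{L^p}\ \ (6\leq p<\infty).
\end{equation}
We shall use repeatedly that
\begin{equation}\label{tail}
\int\frac{|E(x')|^i}{(|x-x'|+r)^3}\,dx'\leq\frac{C\rho(x)^i}r,\qquad i=1,2,3,\quad r>0.
\end{equation}

\subsection{Local estimates}

Let $x\in Q_k(t)$ and $r\geq\rho(x)$. If $x'+E(x')\in D(x,r)$ and $|x'-x|>2r$, then $|E(x')|\geq|x'-x|/2$. By \eqref{tail}, the mass of $D(x,r)$ is therefore at most $Cr^2+C\rho(x)^3/r\leq Cr^2$. Since $|X_k-x|\leq h_1$, we deduce that
\begin{equation}\label{mass2}
|\mu_t|(D(X_k,r))\leq C_0r^2\qquad\text{for all }r\geq\rho(x),
\end{equation}
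with a new constant $C_0$.

Assume in addition that $r\leq Ch^{1/2}$, and define $b_{jp}$ by \eqref{bjp}, with $\chi_r$ in place of $\chi_\rho$. These vectors are antisymmetric. We claim that
\begin{equation}\label{split2}
\Big|\dot y_j-\dot X_k-\sum_pa_pb_{jp}\Big|\leq C(r+W(x))\qquad\text{whenever }y_j\in D(X_k,r).
\end{equation}
Put $y=y_j$ and $L=(1-\chi_r)K$. Since $u$ is Lipschitz, $|u(t,y)-\dot X_k|\leq Cr$. We decompose $v(t,y)-u(t,y)-\sum_pa_pb_{jp}$ as in Lemma \ref{far}. The boundary error is $O(h)$ by \eqref{static}. The term $(\chi_rK)*\omega$ is $O(r)$, and so is the blob error, by \eqref{mass2}. The contribution of $R(y,\cdot)$ is $O(\|E\|_{L^1})$, because $R$ is smooth away from the wall. There remains
\begin{equation}\label{mainterm}
\int\big(L(y-x'-E(x'))-L(y-x')\big)\,\omega(t,x')\,dx'.
\end{equation}
Let $\varrho=|x-x'|+r$, which is comparable to $|y-x'|+r$. We have $|\nabla^iL(z)|\leq C(|z|+r)^{-1-i}$ for $i\leq2$, and it follows that
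\[
\big|L(y-x'-E)-L(y-x')+\nabla L(y-x')E\big|\leq C\frac{|E|^2}{\varrho^3}+C\frac{|E|^3}{r\varrho^3}.
\]
Indeed, this is Taylor's formula if $|E|\leq\frac12(|y-x'|+r)$. Otherwise, the left-hand side is at most $C/r+C|E|/\varrho^2$, which is bounded by the last term. Moreover,
\[
\big|\nabla L(y-x')-\nabla K(x-x')\mathbf 1_{|x-x'|>r}\big|\leq\frac{Cr}{\varrho^3}.
\]
By \eqref{tail} and the inequality $\rho(x)\leq r$, the integral \eqref{mainterm} is at most $W(x)+Cr$ in absolute value. This proves \eqref{split2}.

\subsection{Conclusion}

For each $k$, let $\xi_k$ be the level of Section \ref{sec:radial} associated with the center $Z=X_k$ and a parameter $A\geq2C_0$ to be chosen. Let $s_k=\max(\xi_k,0)^{1/2}$, and let $s$ be the function on $U$ which equals $s_k$ on $Q_k(t)$. We have $s_k\leq|y_k-X_k|\leq h^{1/2}$. Define
\[
p=\sqrt{\log(1/h)}\geq6,\qquad G=\Big(h^p+\sum_k|Q_k|\,s_k^p\Big)^{1/p}.
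\]
Then $G(0)=h$ and $\|s\|_{L^\infty}\leq Ch^{-2/p}G=Ce^{2p}G$.

By \eqref{mass2} and \eqref{radius}, we have on $U$
\[
|E|\leq\sqrt2\,s+\sqrt{2C_0/A}\;\rho+h_1.
\]
We fix $A$, independently of $h$, so large that \eqref{CZ} allows us to absorb the middle term, both in $L^p$ and in $L^\infty$. With $r(x)=\sqrt2\,s(x)+\rho(x)$, we obtain
\begin{equation}\label{norms}
\|E\|_{L^p}+\|r\|_{L^p(U)}\leq CG,\qquad\|E\|_{L^\infty}+\|r\|_{L^\infty(U)}\leq Ce^{2p}G.
\end{equation}

For $x\in Q_k(t)$, we have $\zeta_+\leq r(x)^2$ by \eqref{radius}, and $r(x)\leq Ch^{1/2}$ by \eqref{boot2}. Thanks to \eqref{mass2} and \eqref{split2}, Lemma \ref{speed} applies with this radius. Since $a_k\geq c_0h^2$, \eqref{norms} bounds the logarithm in that lemma by $C(p+\log(G/h))$. Hence, for almost every $t$ and all $x\in Q_k(t)$,
\[
\frac d{dt}\xi_k\leq Cr(x)W(x)+Cr(x)^2\Big(p+\log\frac Gh\Big).
\]
We multiply by $\frac p2s_k^{p-2}$, integrate over $Q_k(t)$ and sum over $k$. H\"older's inequality, \eqref{CZ} and \eqref{norms} give
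\[
\frac d{dt}G^p\leq CpG^p\Big(p+\log\frac Gh\Big),\qquad\text{that is,}\qquad\frac d{dt}\log\frac Gh\leq C\Big(p+\log\frac Gh\Big).
\]
By Gr\"onwall's lemma, $G\leq he^{Cp}$. Using \eqref{norms} once more, we conclude that $\max_k|y_k-X_k|\leq he^{Cp}$, as claimed.\qed

\section{Proof of Theorem \ref{general}}\label{sec:general}

The argument of Section \ref{sec:disc} also gives the version of Yudovich's stability estimate that we need.

\begin{lemma}\label{stability}
There is $b'>0$ with the following property. Let $(\omega_0,\gamma)$ and $(\omega_0',\gamma)$ be admissible, with $[\omega_0'-\omega_0]_\eps\leq\eps$ and $\eps$ small. Then, for $t\leq T$, the corresponding velocities and flows satisfy
\[
|u'-u|\leq\eps^{b'}\ \text{ on }\Omega\cap D(0,R_0),\qquad|X_t'-X_t|\leq\eps^{b'}\ \text{ on }\Omega\cap D(0,\Lambda).
\]
\end{lemma}

\begin{proof}
Let $\nu=\omega'-\omega$. Suppose that $[\nu_t]_\rho\leq\rho\leq1/4$, and let $\ell=\log(1/\rho)$. For $x\in\Omega\cap D(0,R_0)$, we decompose $f=K_\Omega(x,\cdot)+H(x)$ into dyadic pieces $f_i$ as in Lemma \ref{far}. The piece $f_0$ contributes $O(\rho)$ to $\int f\,d\nu_t$, by \eqref{kernel} and because $|\nu_t|\leq2\Lambda$. Each of the others contributes $O(\rho)$ by \eqref{kernel} and the bound on $[\nu_t]_\rho$. Hence $|u'-u|\leq C\rho\ell$ on $\Omega\cap D(0,R_0)$.

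With $\bar u$ and $\psi$ as in the proof of Lemma \ref{step}, it follows that
\[
\Big|\frac d{dt}\int\psi\,d\nu\Big|=\Big|\int\nabla\psi\cdot\big((u'-\bar u)\,\omega'-(u-\bar u)\,\omega\big)\Big|\leq C\rho\ell r^2.
\]
The bounds \eqref{s1} and \eqref{s2} are unchanged. So Lemma \ref{step} and Proposition \ref{eulerian} hold with $[\nu_t]_\rho$ in place of $\Delta_\rho(t)$, for suitable constants $\lambda$ and $b$. This gives $|u'-u|\leq\eps^{b/2}$ for small $\eps$. The estimate on the flows follows from \eqref{osgood}, applied to $Y(t)=X_t'(x)$.
\end{proof}

The data $(\omega_0^\sigma,\gamma)$ are admissible with $\Lambda+1$ in place of $\Lambda$, and we use the previous results with this bound. Let us check that
\begin{equation}\label{init}
[\omega_0^\sigma-\omega_0]_\sigma\leq C\sigma.
\end{equation}
Put $w=\omega_0*\eta_\sigma$, and let $\varphi$ be $1$-Lipschitz and vanish outside a disk of radius $r\geq\sigma$. Transferring the convolution onto $\varphi$ gives $|\int\varphi\,(w-\omega_0)|\leq C\sigma r^2$. By \eqref{trunc},
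\[
|w-\omega_0^\sigma|\leq\sigma\mathbf 1_{D(0,\Lambda+1)}+\Lambda\mathbf 1_{\{\dist(\cdot,\partial\Omega)\leq\sigma\}}.
\]
The last set meets the disk in an area at most $C\sigma r$, and $|\varphi|\leq r$. Thus $|\int\varphi\,(w-\omega_0^\sigma)|\leq C\sigma r^2$, which proves \eqref{init}. By Lemma \ref{stability}, the velocities and the flows generated by $\omega_0^\sigma$ and $\omega_0$ differ by at most $C\sigma^{b'}$.

Next, $|\nabla w|\leq C/\sigma$. The supports of the positive and negative parts of $\omega_0^\sigma$ are therefore at distance at least $c\sigma^2$ from each other, and at least $\sigma$ from the wall. Let $q=3/\theta$ and $h\leq\sigma^q$, with $\sigma$ small. No square of side $h$ meets both supports. By Lemma \ref{sampling}, an $h$-sampling of $\omega_0^\sigma$ satisfies (H1) for this vorticity, with $\eps=Ch\geq h$ and $m=5$. Condition (H2) holds because $\eps^\theta\leq C\sigma^3\leq c\sigma^2$, and (H3) holds by assumption.

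By Theorem \ref{main}, the solution of \eqref{full} exists on $[0,T]$. It approximates the flow and the velocity generated by $\omega_0^\sigma$ within $C\sigma^3$. The triangle inequality concludes the proof, with any $\theta'<\min(b',3)$.\qed

\appendix

\section{The discrepancy of a sampling}

\begin{lemma}\label{sampling}
Let $\omega_0$ be admissible and $h\leq1$. Assume that no square of the grid of side $h$ meets both $\supp\omega_0^+$ and $\supp\omega_0^-$. Then every $h$-sampling $\mu_0$ of $\omega_0$ satisfies $[\mu_0^\pm-\omega_0^\pm]_h\leq Ch$.
\end{lemma}

\begin{proof}
Let $\varphi$ be $1$-Lipschitz and vanish outside a disk of radius $r\geq h$. Only the squares which meet both this disk and $D(0,\Lambda)$ matter. There are at most $Ch^{-2}\min(r^2,1)$ of them. In a square which carries a vortex, a mass at most $\Lambda h^2$ is moved by at most $\sqrt2\,h$, so its contribution to $\int\varphi\,d(\mu_0^\pm-\omega_0^\pm)$ is $O(h^3)$. Any other square contributes at most $h^4r$. The total is at most $Chr^2+Ch^2r\min(r^2,1)\leq Chr^2$.
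\end{proof}

\end{document}
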